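# Two-dimensional Ferronematics, Moving Defects and Brakke Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gradient flow of the super-dilute ferronematic energy in two dimensions, as the correlation length $\varepsilon$ tends to zero. The initial energy may exceed that of the nematic cores by any bounded amount. When the coupling constant satisfies $\sqrt2\beta>1$, we prove that the magnetic walls converge to an integral Brakke flow with moving boundary. The boundary points are the nematic defects, which are driven by the elastic force and by the tension of the walls. No regularity of the limit is assumed. For defects of equal sign the result holds for all times, across every topological change of the walls. For every $\beta>0$, we also identify the slow motion of defects joined by straight walls, and we show that non-minimal connections can be stable.

## 1. Introduction

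A ferronematic is a nematic liquid crystal in which magnetic nanoparticles are suspended. It has two order parameters, a tensor $\mathbf Q$ and a magnetisation $\mathbf M$, and their coupling aligns $\mathbf M$ with the director. The director is a line, whereas $\mathbf M$ is a vector. Therefore a magnetic wall must end at each nematic defect of charge $\pm1/2$.

Canevari, Majumdar, Stroffolini and Wang [CMSW] made this picture rigorous for the planar model of [BWBM]. In convex domains, minimisers develop point defects joined by a minimal connection. Related energies were studied in [BCDP, GMM]. Canevari, Dipasquale and Stroffolini [CDS1, CDS2] treated general critical points, building on Bethuel's work [Be]. They found a rectifiable varifold whose first variation balances the elastic force on the defects. Dipasquale and Tonegawa [DT] proved that this varifold is integral when $\sqrt2\beta>1$.

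These results describe equilibria. The simulations in [CMSW, §5] follow the gradient flow, and the authors ask whether stable states may have non-minimal connections. Each kind of singularity has its own dynamical theory: see [Lin, JS1, SS2, BOS] for vortices, [Il, To, Sa] for scalar interfaces, and [LT, DFWW] for vectorial ones. Badal [Ba] studied a regularised geometric flow of curves with repelling endpoints. We know of no published convergence theorem for the coupled flow.

Our main result is such a theorem, in Brakke's framework. Walls may shrink to points, reconnect, acquire multiplicity or run into other defects. The initial data need not be well prepared. A second theorem treats the friction coefficients used in [CMSW], and a corollary answers the question on non-minimal connections.

We use the stopping-time argument of [SS2], the change of variables of [CMSW], and the reduction to a scalar equation of [DT]. As in [Sa], we apply the theorem of Röger and Schätzle [RS] to time slices. Three further points have to be settled.

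1. Walls can be defined only where $\mathbf Q$ does not vanish, and the energy bound alone allows spurious zeros. A Liouville theorem for ancient solutions excludes them.
2. Brakke's inequality cannot be read off the total energy, whose flux is not a priori bounded. The magnetic energy alone is not conserved either, because $|\mathbf Q|$ exerts a force of the same size as the curvature term. We show that the work of this force is, up to a negligible error, the time derivative of a small quantity.
3. Wall energy trapped in a core would change the mobility of the defect. A Pohozaev identity shows that none is trapped.

Section 2 states the results and Section 3 collects preliminaries. Section 4 proves the main theorem. Section 5 treats slow motion and stable connections, and Section 6 lists open problems.

## 2. Statement of the main result

Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected. We identify $\mathbf Q$ with $q=\sqrt2(Q_{11}+iQ_{12})$ and $\mathbf M$ with $M=M_1+iM_2$. We write $z\cdot w=\operatorname{Re}(\bar zw)$, $z\times w=\operatorname{Im}(\bar zw)$ and
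$$L=|\log\varepsilon|,\qquad b=\sqrt2\beta,\qquad \lambda=(1+b)^{1/2},\qquad \kappa_*=b\lambda^2/4 .$$
The energy of [CMSW] is $\mathscr F_\varepsilon=\int_\Omega e_\varepsilon$, where
$$e_\varepsilon=\tfrac12|\nabla q|^2+\tfrac\varepsilon2|\nabla M|^2+\varepsilon^{-2}f_\varepsilon,\qquad f_\varepsilon=\tfrac14(|q|^2-1)^2+\tfrac\varepsilon4(|M|^2-1)^2-\tfrac{b\varepsilon}2\operatorname{Re}(\bar qM^2)+\kappa_\varepsilon ,$$
and the constant $\kappa_\varepsilon$ makes $\inf f_\varepsilon=0$. We impose $M=\lambda n_{\rm bd}$ and $q=n_{\rm bd}^2$ on $\partial\Omega$, with $n_{\rm bd}:\partial\Omega\to\mathbb S^1$ smooth and of degree $d$. The gradient flow with frictions $\eta_1,\eta_2$ is
$$
\begin{aligned}
\eta_1\partial_tq&=\Delta q+\varepsilon^{-2}(1-|q|^2)q+\tfrac b{2\varepsilon}M^2,\\
\eta_2\partial_tM&=\varepsilon\Delta M+\varepsilon^{-1}\big((1-|M|^2)M+bq\bar M\big).
\end{aligned}\tag{2.1}
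$$

**The canonical harmonic map and the renormalised energy.** Fix $d_1,\dots,d_N\in\{\pm1\}$ with sum $2d$. The nematic charges are $d_j/2$. Let $\mathcal A$ be the set of $N$-tuples of distinct points of $\Omega$. For $a\in\mathcal A$, let $q_a$ be the canonical harmonic map with degree $d_j$ at $a_j$ and boundary value $n_{\rm bd}^2$ [BBH]. Put
$$\Omega_r(a)=\Omega\setminus\bigcup_j\bar B_r(a_j),\qquad \mathbb W(a)=\lim_{r\to0}\Big(\frac12\int_{\Omega_r(a)}|\nabla q_a|^2-\pi N|\log r|\Big).$$
Let $\gamma_*$ be the Ginzburg–Landau core energy, and set $E_\varepsilon=\mathscr F_\varepsilon-N(\pi L+\gamma_*)$. Jacobians $Jq=\det\nabla q$ are measured in the norm $\|\cdot\|_\flat$ dual to Lipschitz functions vanishing on $\partial\Omega$. We write $\delta_a=\pi\sum_jd_j\delta_{a_j}$.

**The energy of the walls.** Write $q=\rho e^{2i\varphi}$, with $\varphi=0$ where $q=0$, and set $u=u_1+iu_2=e^{-i\varphi}M$. This defines $u$ up to sign. Let
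$$h(u)=\tfrac14(|u|^2-\lambda^2)^2+bu_2^2,\qquad w_\varepsilon=\tfrac\varepsilon2|\nabla M|^2+\varepsilon^{-1}h(u).$$
The wall tension $\sigma$ is the distance from $-\lambda$ to $\lambda$ in the metric $\sqrt{2h}\,|du|$. If $b\ge1$, then $h(u)\ge h(u_1)$, so $\sigma=\frac{2\sqrt2}3\lambda^3$. This is the constant $c_\beta$ of [CMSW]. For small $\beta$ a half-circle is shorter than the segment, so $\sigma$ cannot be replaced by $c_\beta$ in statements for all $\beta$.

**The main result.** We make the following assumption on the initial data.

**(H)** The maps $(q_\varepsilon^0,M_\varepsilon^0)\in H^1$ satisfy the boundary conditions and are bounded in $L^\infty$. Moreover $Jq^0_\varepsilon\to\delta_{a^0}$ for some $a^0\in\mathcal A$, and $E_0:=\limsup E_\varepsilon(q^0_\varepsilon,M^0_\varepsilon)<\infty$.

In particular, uniformly bounded data with $\mathscr F_\varepsilon\le2\pi|d|L+C$ satisfy (H) along a subsequence, with all $d_j=\operatorname{sign}d$. This follows from Lemma 3.1 and the compactness results recalled in [CMSW, §4.1].

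**Theorem 2.1.** *Let $\sqrt2\beta>1$ and $\eta>0$. Let $(q_\varepsilon,M_\varepsilon)$ solve (2.1) with $\eta_1=1/|\log\varepsilon|$ and $\eta_2=\eta\varepsilon$, and assume (H). There are a subsequence, a time $T_*\in(0,\infty]$, a curve $a\in H^1_{\rm loc}([0,T_*);\mathcal A)$, a map $M^*\in C([0,T_*);L^1(\Omega))$ and finite measures $\mu_t$ on $\Omega\setminus\{a_j(t)\}_j$ with the following properties. We denote by $\mathcal U$ the complement of the trajectories in $\Omega\times(0,T_*)$.*

*(i) $Jq_\varepsilon(t)\to\delta_{a(t)}$ locally uniformly in $t$. If all the $d_j$ are equal, then $T_*=\infty$. In general, if $T_*<\infty$, then $a([0,T_*))$ is not relatively compact in $\mathcal A$.*

*(ii) $(q_\varepsilon,M_\varepsilon)\to(q_{a(t)},M^*)$ in $L^p(\Omega\times(0,T))$ for $p<\infty$ and $T<T_*$, and $\nabla q_\varepsilon\to\nabla q_{a(t)}$ in $L^2_{\rm loc}(\mathcal U)$. For every $t$, we have $M^*(t)\in SBV(\Omega)$ and $M^*(t)^2=\lambda^2q_{a(t)}$. If the initial data converge to $(q_{a^0},M^0)$ in $L^1$, then $M^*(0)=M^0$.*

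*(iii) For every $t\in(0,T_*)$, we have $w_\varepsilon(t)\rightharpoonup\mu_t$ away from the defects, and $\mu_t\ge\sigma\mathscr H^1\llcorner S_{M^*(t)}$, where $S_{M^*(t)}$ is the jump set. For a.e. $t$,*
$$\mu_t=\sigma\theta_t\,\mathscr H^1\llcorner\Sigma_t,\qquad\Sigma_t\text{ rectifiable},\quad\theta_t\in\mathbb N .$$

*(iv) For a.e. $t$ there is $\mathbf H_t\in L^2(\mu_t;\mathbb R^2)$ such that, for all $X\in C^1_c(\Omega;\mathbb R^2)$,*
$$\int\operatorname{div}_{\Sigma_t}X\,d\mu_t=-\int\mathbf H_t\cdot X\,d\mu_t-\sum_j\big(\pi\dot a_j+\nabla_{a_j}\mathbb W(a)\big)\cdot X(a_j).$$

*(v) For $0<t_1<t_2<T_*$ and $0\le\zeta\in C_c^\infty(\mathcal U)$,*
$$\int\zeta\,d\mu_t\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\Big(\partial_t\zeta+\frac1\eta\nabla\zeta\cdot\mathbf H_t-\frac1\eta\zeta|\mathbf H_t|^2\Big)d\mu_t\,dt .$$

*(vi) For every $t\in(0,T_*)$,*
$$\mu_t(\Omega)+\mathbb W(a(t))+\int_0^t\Big(\pi|\dot a|^2+\frac1\eta\int|\mathbf H_s|^2d\mu_s\Big)ds\le E_0 .$$

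Statement (v) is Brakke's form of the law that the walls move with velocity $\mathbf H_t/\eta$. Suppose that near $a_j$ the walls are regular arcs ending at $a_j$, with multiplicities $\theta_k$ and outward tangents $\tau_k$. Then (iv) reads
$$\pi\dot a_j=-\nabla_{a_j}\mathbb W(a)-\sigma\sum_k\theta_k\tau_k .$$
For stationary solutions this reduces to the balance law of [CDS2].

**Slow motion and stable connections.** Fix a pairing $P$ of the defects. Let $\mathcal A_P$ be the open set of $a\in\mathcal A$ for which the segments joining paired points are disjoint and lie in $\Omega$. Let $\ell_P(a)$ be their total length, and put $\mathbb W_P=\mathbb W+\sigma\ell_P$. Let $M_a$ be the square root of $\lambda^2q_a$ that is continuous off the segments and equals $\lambda n_{\rm bd}$ on $\partial\Omega$. The pairing need not be minimal.

**Theorem 2.2.** *Let $\beta>0$, $\eta_1=1$ and $\eta_2=\varepsilon$. Let $\bar a:[0,T]\to\mathcal A_P$ solve $\pi\dot{\bar a}=-\nabla\mathbb W_P(\bar a)$. Assume (H) with $a^0=\bar a(0)$ and $E_0\le\mathbb W_P(a^0)$, and assume that the initial data converge to $(q_{a^0},M_{a^0})$ in $L^1$. Then, at time $s|\log\varepsilon|$ and uniformly in $s\in[0,T]$,*
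$$Jq_\varepsilon\to\delta_{\bar a(s)},\qquad(q_\varepsilon,M_\varepsilon)\to(q_{\bar a(s)},M_{\bar a(s)})\text{ in }L^1,\qquad E_\varepsilon\to\mathbb W_P(\bar a(s)).$$

Such initial data exist for every $a^0\in\mathcal A_P$; see Appendix B.

**Corollary 2.3.** *Let $\beta>0$. If $\bar a\in\mathcal A_P$ is a strict local minimiser of $\mathbb W_P$, then $(q_{\bar a},M_{\bar a})$ is the $L^1$-limit of local minimisers of $\mathscr F_\varepsilon$ in $H^1\cap L^\infty$. In the unit disc, there are boundary data of degree $2$ for which this happens with a non-minimal connection.*

## 3. Preliminaries

Let $g_\varepsilon(v)=\frac12|\nabla v|^2+\frac1{4\varepsilon^2}(1-|v|^2)^2$. We use the following known results.

**(G1)** [JS2] If $\int_\Omega g_\varepsilon(v_\varepsilon)\le\pi NL+C$, then a subsequence of $Jv_\varepsilon$ converges to $\pi\sum k_i\delta_{x_i}$, with $k_i\in\mathbb Z$ and $\sum|k_i|\le N$.

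**(G2)** [AP, Theorem 5.3] If $Jv_\varepsilon\to\pm\pi\delta_x$ in $B_r(x)$, then $\int_{B_r(x)}g_\varepsilon(v_\varepsilon)\ge\pi\log(r/\varepsilon)+\gamma_*-o(1)$.

**(G3)** [SS1] Suppose that $\int_\Omega g_\varepsilon(v_\varepsilon(t))\le KL$ on $[s_\varepsilon,t_\varepsilon]$ and $\int_{s_\varepsilon}^{t_\varepsilon}\!\int_\Omega|\partial_tv_\varepsilon|^2\le KL$. Then the product estimate gives
$$\limsup\|Jv_\varepsilon(t_\varepsilon)-Jv_\varepsilon(s_\varepsilon)\|_\flat\le CK\limsup|t_\varepsilon-s_\varepsilon|^{1/2}.$$

**(G4)** [BBH] The function $\mathbb W$ is smooth on $\mathcal A$. Its sublevel sets are compact if all the $d_j$ are equal. Let $T_a=\frac12|\nabla q_a|^2I-\nabla q_a\otimes\nabla q_a$. If $X\in C_c^\infty(\Omega;\mathbb R^2)$ is constant near each $a_j$, then $\int T_a:\nabla X=\sum_j\nabla_{a_j}\mathbb W\cdot X(a_j)$.

**(G5)** [BMR] An entire solution of $\Delta q+(1-|q|^2)q=0$ that vanishes somewhere satisfies $\int_{\mathbb R^2}(1-|q|^2)^2\ge2\pi$.

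**(RS)** [RS, §§4–5] Let $U_\varepsilon$ be smooth real functions on a disc. Suppose that $\frac\varepsilon2|\nabla U_\varepsilon|^2+\frac1{4\varepsilon}(1-U_\varepsilon^2)^2$ is bounded in $L^1$, and that $\|\varepsilon\Delta U_\varepsilon+\varepsilon^{-1}(1-U_\varepsilon^2)U_\varepsilon\|_2\lesssim\sqrt\varepsilon$. Then, along a subsequence, the energy densities converge to $\mu=\frac{2\sqrt2}3\theta\mathscr H^1\llcorner\Sigma$, with $\Sigma$ rectifiable and $\theta$ integer-valued. Moreover $\varepsilon\nabla U_\varepsilon\otimes\nabla U_\varepsilon\rightharpoonup\nu\otimes\nu\,\mu$, where $\nu$ is the normal to $\Sigma$.

We first separate the two energies. Put
$$\varrho=\frac{\rho-1}\varepsilon,\qquad v=\frac q{1+\kappa_*\min\{\varepsilon,\operatorname{dist}(x,\partial\Omega)\}} .$$

**Lemma 3.1.** *Suppose that $|q|,|M|\le K$ and $\mathscr F_\varepsilon\le KL$. Then $e_\varepsilon-g_\varepsilon(v)-w_\varepsilon$ and $\nabla q\otimes\nabla q-\nabla v\otimes\nabla v$ tend to zero in $L^1(\Omega)$, and $\|Jq-Jv\|_\flat\to0$, uniformly in $(q,M)$.*

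*Proof.* By [CMSW, Lemma 3.1], $\kappa_\varepsilon=\frac14(b^2+2b)\varepsilon+\kappa_*^2\varepsilon^2+o(\varepsilon^2)$. Hence
$$\varepsilon^{-2}f_\varepsilon=\frac{(\rho^2-1)^2}{4\varepsilon^2}+\frac{h(u)}\varepsilon-\frac b2\varrho\operatorname{Re}u^2+\kappa_*^2+o(1).$$
Young's inequality gives $\|\varrho\|_2^2+\varepsilon^{-1}\int h\lesssim L$. We have $\frac b2\operatorname{Re}u^2=2\kappa_*+O(\sqrt h)$ and $2\varrho=(\rho^2-1)/\varepsilon-\varepsilon\varrho^2$. Therefore
$$\varepsilon^{-2}f_\varepsilon=\Big(\frac{\rho^2-1}{2\varepsilon}-\kappa_*\Big)^2+\frac{h(u)}\varepsilon+O\big(|\varrho|\sqrt h+\varepsilon\varrho^2\big)+o(1),$$
and the $O$-term is $O(\sqrt\varepsilon L)$ in $L^1$. The bracket differs from $(|v|^2-1)/2\varepsilon$ by $O(\sqrt\varepsilon)$ in $L^2$, and so does $\nabla q$ from $\nabla v$. Finally $Jq=\frac12\operatorname{curl}(q\times\nabla q)$, and $q\times\nabla q-v\times\nabla v=O(\varepsilon|\nabla q|)$. ∎

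**Lemma 3.2.** *Let $(q_\varepsilon,M_\varepsilon)$ be bounded in $L^\infty$ and satisfy the boundary conditions. Suppose that $E_\varepsilon\le C$ and $Jq_\varepsilon\to\delta_a$ with $a\in\mathcal A$. Then $e_\varepsilon/L\rightharpoonup\pi\sum_j\delta_{a_j}$ and, for small $r$,*
$$\int_{\Omega_r(a)}g_\varepsilon(v_\varepsilon)+\int_\Omega w_\varepsilon\le E_\varepsilon+\pi N|\log r|+o(1).\tag{3.1}$$
*Along a subsequence, $q_\varepsilon\rightharpoonup q_ae^{2i\vartheta}$ in every $H^1(\Omega_r(a))$, where $\vartheta\in H^1_0(\Omega)$, and*
$$\mathbb W(a)+2\int_\Omega|\nabla\vartheta|^2+\int_\Omega w_\varepsilon\le E_\varepsilon+o(1).\tag{3.2}$$

*Proof.* The first two claims follow from Lemma 3.1 and (G2). By (3.1), a subsequence converges weakly in each $H^1(\Omega_r)$ to an $\mathbb S^1$-valued map. Its degree around $a_j$ is $d_j$, by the convergence of the Jacobians. So the limit is $q_ae^{2i\vartheta}$, with $\vartheta$ single-valued and zero on $\partial\Omega$. Its Dirichlet energy on $\Omega_r$ is
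$$\frac12\int_{\Omega_r}|\nabla q_a|^2+2\int_{\Omega_r}|\nabla\vartheta|^2+2\int_{\Omega_r}(q_a\times\nabla q_a)\cdot\nabla\vartheta .$$
The field $q_a\times\nabla q_a$ is divergence-free. Its normal component on $\partial B_r(a_j)$ is bounded and has zero mean. By the trace inequality, the last integral is $O(r\|\nabla\vartheta\|_{L^2(\Omega_r)})$. Letting $r\to0$ in (3.1) gives $\vartheta\in H_0^1(\Omega)$ and (3.2). ∎

We now turn to the flow. For $K\ge2$ and small $\varepsilon$, the region $\{|q|\le K,\ |M|^2\le1+bK+K^2\}$ is invariant by the maximum principle. So solutions are global, uniformly bounded, and smooth for $t>0$. Set
$$S_\varepsilon=w_\varepsilon I-\varepsilon\nabla M\otimes\nabla M,\qquad T_\varepsilon=e_\varepsilon I-\nabla q\otimes\nabla q-\varepsilon\nabla M\otimes\nabla M,$$
$$P^q_\varepsilon=\eta_1\partial_tq\cdot\nabla q,\qquad P^M_\varepsilon=\eta_2\partial_tM\cdot\nabla M,\qquad D_\varepsilon(t)=\int_\Omega\eta_1|\partial_tq|^2+\eta_2|\partial_tM|^2 .$$
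Direct computation gives $\frac d{dt}E_\varepsilon=-D_\varepsilon$ and
$$\partial_te_\varepsilon=-\eta_1|\partial_tq|^2-\eta_2|\partial_tM|^2+\operatorname{div}(\partial_tq\cdot\nabla q+\varepsilon\partial_tM\cdot\nabla M),\tag{3.3}$$
$$\operatorname{div}T_\varepsilon=-P_\varepsilon^q-P_\varepsilon^M,\tag{3.4}$$
$$\operatorname{div}\big(q\times\nabla q+\tfrac\varepsilon2M\times\nabla M\big)=\eta_1\,q\times\partial_tq+\tfrac{\eta_2}2M\times\partial_tM .\tag{3.5}$$

## 4. Proof of Theorem 2.1

In Sections 4.1–4.3, $\beta>0$ is arbitrary. We take $\eta_1=1/L$ and $\eta_2=\eta_\varepsilon\varepsilon$, where either $\eta_\varepsilon=\eta$ or $\eta_\varepsilon=1/L$. The second case will be used in Section 5.

### 4.1. Proof of Statement (i): the trajectories

For $K\in\mathbb N$, let $T_\varepsilon^K\in(0,\infty]$ be the first time at which $\int_0^tD_\varepsilon=K$. By (G1), (G3) and the Arzelà–Ascoli theorem, we may assume the following for every $K$. First, $T^K_\varepsilon\to T^K$. Second, $Jq_\varepsilon(\min\{t,T_\varepsilon^K\})$ converges locally uniformly in $t$ to a continuous family of measures of the type in (G1).

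A measure of that type which is close to $\delta_a$, with $a\in\mathcal A$, equals $\delta_{a'}$ with $a'$ close to $a$. Hence the limit is $\delta_{a^K(t)}$ on a maximal interval $[0,\tau^K)$, with $a^K$ continuous. If $\tau^K<\infty$, the range of $a^K$ is not relatively compact in $\mathcal A$.

Put $T_*=\sup_K\min\{T^K,\tau^K\}$. The curves $a^K$ agree before the stopping times and define $a$ on $[0,T_*)$. If $T^K<\tau^K$, then (3.2) at the times $T_\varepsilon^K$ gives
$$K\le E_0-\mathbb W(a^K(T^K)).$$
Suppose that $T_*<\infty$ and that $\{a^0\}\cup a([0,T_*))$ is relatively compact. The last inequality then fails for large $K$. So $\tau^K\le T^K$ and $\tau^K\le T_*$, which contradicts the maximality of $\tau^K$. This proves that $T_*>0$, and it proves the alternative in (i).

By (3.2), $\mathbb W(a(t))\le E_0$. If all the $d_j$ are equal, (G4) therefore gives $T_*=\infty$. The $H^1$ regularity of $a$ is proved in Proposition 4.3.

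Fix $T<T_*$ from now on. Applying (3.1) along arbitrary sequences of times, we obtain, for small $r$ and then small $\varepsilon$,
$$\int_0^TD_\varepsilon\le C,\qquad\sup_{t\le T}\int_\Omega w_\varepsilon\le C,\qquad\sup_{t\le T}\int_{\Omega_r(a(t))}g_\varepsilon(v_\varepsilon)\le C_r .\tag{4.1}$$
In particular,
$$\sup_{t\le\varepsilon^{3/2}}\big(\|q_\varepsilon(t)-q^0_\varepsilon\|_2^2+\|M_\varepsilon(t)-M_\varepsilon^0\|_2^2\big)\lesssim\sqrt\varepsilon L\to0 .\tag{4.2}$$

We call a subsequence *good at $t$* if $D_\varepsilon(t)$ is bounded along it. By Fatou's lemma, one exists for a.e. $t$. We shall use the following principle.

**(P)** Let $F_\varepsilon$ be uniformly bounded functions on $(0,T)$. Suppose that, for each $t$, $F_\varepsilon(t)\to0$ along every subsequence that is good at $t$. Then $F_\varepsilon\to0$ in $L^1(0,T)$.

Indeed, $F_\varepsilon\mathbf 1_{\{D_\varepsilon\le K\}}\to0$ pointwise, and $|\{D_\varepsilon>K\}|\le C/K$.

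### 4.2. Proof of Statement (ii): compactness for $q_\varepsilon$ and $M_\varepsilon$

**Lemma 4.1.** *For each $r>0$, we have $|q_\varepsilon|\to1$ uniformly on $\{\varepsilon^{3/2}\le t\le T,\ x\in\overline{\Omega_r(a(t))}\}$.*

*Proof.* Take points $(x_\varepsilon,t_\varepsilon)$ in this set, and rescale by $x=x_\varepsilon+\varepsilon y$ and $t=t_\varepsilon+\varepsilon^2s/L$. The first equation of (2.1) becomes $\partial_sq=\Delta q+(1-|q|^2)q+O(\varepsilon)$.

By parabolic estimates, a subsequence converges locally uniformly to a bounded solution of the unperturbed equation on $U\times(-\infty,0]$. Here $U$ is the plane or a half-plane. In the second case, the boundary value is a constant of modulus one. By (4.1), the energy of the limit is bounded uniformly in $s$. Lemma A.1 shows that the limit has modulus one. ∎

By Lemmas 3.2 and 4.1, $q_\varepsilon(t)$ has degree $d_j$ around $a_j(t)$ for small $\varepsilon$. On the set in Lemma 4.1 we can thus write
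$$q_\varepsilon=\rho\,q_{a(t)}e^{2i\vartheta_\varepsilon},\qquad\vartheta_\varepsilon=0\text{ on }\partial\Omega ,$$
with $\vartheta_\varepsilon$ continuous, and bounded in $H^1(\Omega_r(a(t)))$ uniformly in $t$. Along a sequence of times, its weak limit is the function $\vartheta$ of Lemma 3.2.

We now work in a cylinder $B\times I$, where $B$ is a disc, whose closure lies in $\Omega\times[0,T]$ and avoids the trajectories. Choose a continuous square root $n$ of $q_{a(t)}$ there, and take $e^{i\varphi}=ne^{i\vartheta_\varepsilon}$. Norms are taken on $B$, at a fixed time $t\ge\varepsilon^{3/2}$. Interior estimates on a slightly larger cylinder, together with (4.1), give
$$|\nabla q|+|\nabla M|\lesssim\varepsilon^{-1},\qquad\|\nabla q\|_2+\|\varrho\|_2+\sqrt\varepsilon\,\|\nabla u\|_2\lesssim1,\qquad\|h(u)\|_1\lesssim\varepsilon .$$
Put $\Lambda=(1+D_\varepsilon(t))^{1/2}$.

**Lemma 4.2.** *(a) If $\|f\|_2+\varepsilon\|f\|_\infty\lesssim1$, then $\|f\nabla\varphi\|_2\lesssim\varepsilon^{-1/10}\Lambda$.*

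*(b) Let $\chi\in C_c^\infty(B\times I)$, $y=\chi(\operatorname{Re}u^2-\lambda^2)$ and $z=\chi(\varrho-\kappa_*)$. Then $(2-\varepsilon^2\Delta)z=\frac b2y+R$, where, uniformly in $t$,*
$$\|y\|_2\lesssim\sqrt\varepsilon,\qquad\|z\|_2+\varepsilon\|\nabla z\|_2\lesssim\sqrt\varepsilon\,\Lambda,\qquad\|R\|_2\le o(\sqrt\varepsilon)\,\Lambda .$$

*Proof.* Since $q\times\nabla q=2\rho^2\nabla\varphi$, equation (3.5) is an elliptic equation for $\varphi$ whose coefficient tends to a constant uniformly. The field $\varepsilon M\times\nabla M$ is bounded, and the right-hand side is $O(\Lambda)$ in $L^2$. Interior $W^{1,p}$ estimates give $\|\nabla\varphi\|_{20}\lesssim\Lambda$. As $\|f\|_{20/9}\le\|f\|_2^{9/10}\|f\|_\infty^{1/10}$, Hölder's inequality proves (a).

The radial part of the equation for $q$ is
$$(2-\varepsilon^2\Delta)(\varrho-\kappa_*)=\tfrac b2(\operatorname{Re}u^2-\lambda^2)-\varepsilon\eta_1\partial_t\rho-4\varepsilon\rho|\nabla\varphi|^2-(\rho+2)(\rho-1)\varrho .$$
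Multiply by $\chi$. The commutator with $\varepsilon^2\Delta$ is $O(\varepsilon)$ in $L^2$. By Lemma 4.1, $|(\rho-1)\varrho|\le\kappa_*\varepsilon|\varrho|+o(1)|\varrho-\kappa_*|$. Using (a), we find $\|R\|_2\lesssim\varepsilon^{9/10}\Lambda+o(1)\|z\|_2$. Also $|y|\lesssim\sqrt h$. Testing the equation with $z$ gives the bounds on $z$, and then the bound on $R$. ∎

*Convergence of $q_\varepsilon$.* Fix $t>0$ and a subsequence good at $t$. By (3.5), $\operatorname{div}(q_\varepsilon\times\nabla q_\varepsilon)\to0$ in $H^{-1}(\Omega)$. So any limit $\vartheta\in H^1_0(\Omega)$ of $\vartheta_\varepsilon$ is harmonic off finitely many points, and therefore vanishes.

Testing (3.5) with $\chi^2\vartheta_\varepsilon$ then gives $\nabla\vartheta_\varepsilon\to0$ in $L^2_{\rm loc}$ away from the defects. By Lemma 4.2(b), $\nabla\rho$ and $\varrho-\kappa_*$ also tend to zero there. Since $|1-|v_\varepsilon|^2|\lesssim\varepsilon|\varrho-\kappa_*|$ on $B$, we conclude that
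$$\vartheta_\varepsilon\to0\text{ and }\nabla q_\varepsilon\to\nabla q_a\text{ in }L^2_{\rm loc},\qquad T_\varepsilon-S_\varepsilon\to T_a\text{ in }L^1_{\rm loc}\tag{4.3}$$
away from the defects. By (P), the same convergences hold in $\mathcal U$.

*Compactness of $M_\varepsilon$.* Let $\Psi(u)=\frac12(\operatorname{d}(u,-\lambda)-\operatorname{d}(u,\lambda))$, where $\operatorname d$ is the distance that defines $\sigma$. Then $\Psi$ is odd and $\Psi(\pm\lambda)=\pm\sigma/2$. For every directional derivative $\partial$, the function $\psi_\varepsilon=\Psi(u)$ satisfies
$$|\partial\psi_\varepsilon|\le\sqrt{2h(u)}\,\big(|\partial M|+C|\partial q|\big).\tag{4.4}$$
Thus $\psi_\varepsilon(t)$ is bounded in $BV(B)$.

Suppose now that $\eta_\varepsilon=\eta$. Then (4.4) also gives $\|\partial_t\psi_\varepsilon\|_1\lesssim\Lambda$. So a subsequence of $\psi_\varepsilon(\max\{t,\varepsilon^{3/2}\})$ converges in $C(\bar I;L^1(B))$. Since $h(u)\to0$ in $L^1$ uniformly in $t$, the maps $u$ converge in the same sense to a function $u^*$ with values $\pm\lambda$.

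The map $M^*=nu^*$ does not depend on the choice of $n$. It is therefore defined globally, and it is continuous in time with values in $L^1(\Omega)$. By (4.3), $M_\varepsilon\to M^*$. By (4.4), for every $t>0$, every weak limit of $w_\varepsilon(t)$ dominates $\sigma\mathscr H^1\llcorner S_{M^*(t)}$. At $t=0$ the same argument applies at the times $\varepsilon^{3/2}$. As $\nabla q_a\in L^1$, we get $M^*(t)\in SBV(\Omega)$.

Finally, suppose that the initial data converge to $(q_{a^0},M^0)$. By (4.2), $\vartheta_\varepsilon(\varepsilon^{3/2})\to0$, and so $M^*(0)=M^0$. This proves (ii).

### 4.3. The balance of forces

By (4.1), we may assume that $S_\varepsilon\rightharpoonup S_t\,dt$ and $P^M_\varepsilon\rightharpoonup p_t\,dt$ as measures on $\Omega\times(0,T)$. If $\eta_\varepsilon=1/L$, then $p=0$.

**Proposition 4.3.** *We have $a\in H^1(0,T)$ and*
$$\liminf\int_0^t\!\!\int_\Omega\eta_1|\partial_tq_\varepsilon|^2\ge\pi\int_0^t|\dot a|^2\qquad(t\le T).\tag{4.5}$$
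*For a.e. $t$ and all $X\in C_c^1(\Omega;\mathbb R^2)$,*
$$\int_{\Omega\setminus\{a_j\}_j}\nabla X:dS_t-\int_\Omega X\cdot dp_t+\sum_j\big(\pi\dot a_j+\nabla_{a_j}\mathbb W(a)\big)\cdot X(a_j)=0 .\tag{4.6}$$

*Proof.* By Lemma 3.2 and the Cauchy–Schwarz inequality, a subsequence of $P^q_\varepsilon$ converges to $\sum_jp_j(t)\delta_{a_j(t)}\,dt$, with $p_j\in L^2(0,T)$.

Divide (3.3) by $L$. The dissipation and the magnetic flux then tend to zero in $L^1$. Test with $k(t)\zeta(x)$, where $\zeta$ is affine near $a_j(t)$ and vanishes near the other defects for $t\in\operatorname{spt}k$. This gives $\pi\dot a_j=-p_j$.

Next, $L^{-1}\nabla q\otimes\nabla q$ converges along a subsequence to $\sum_jB_j(t)\delta_{a_j(t)}\,dt$. Divide (3.4) by $L$ and test with fields that are linear near a defect. We obtain $B_j=\pi I$. Expanding the inequality $L^{-1}|\partial_tq+X\cdot\nabla q|^2\ge0$, for $X\in C_c(\Omega\times(0,t))$, gives
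$$\liminf\int_0^t\!\!\int_\Omega\eta_1|\partial_tq|^2\ge\pi\sum_j\int_0^t\big(2\dot a_j\cdot X(a_j)-|X(a_j)|^2\big).$$
The supremum over $X$ is (4.5).

Now test (3.4) with fields that are independent of $x$ near the trajectories. By (4.3) and (G4), we obtain (4.6) for a.e. $t$ and all fields that are constant near each $a_j(t)$. For general $X$, apply this to
$$X-\sum_j\chi\Big(\frac{x-a_j}r\Big)\big(X-X(a_j)\big),$$
where $\chi$ is a cut-off equal to $1$ near the origin. These fields have bounded gradients, and dominated convergence as $r\to0$ gives (4.6). ∎

### 4.4. Proof of Statement (iii): a local energy identity and integrality

From now on $b>1$ and $\eta_\varepsilon=\eta$. In a cylinder as above, the equations give
$$\Delta\varphi=\eta_1\partial_t\varphi-\frac{2\nabla\rho\cdot\nabla\varphi}\rho-\frac{b\,u_1u_2}{2\rho\varepsilon},\tag{4.7}$$
$$-\varepsilon^2\Delta u_2+\big(|u|^2-1+b\rho+\varepsilon^2|\nabla\varphi|^2\big)u_2=\varepsilon^2\big(2\nabla\varphi\cdot\nabla u_1+u_1\Delta\varphi-\eta\operatorname{Im}(e^{-i\varphi}\partial_tM)\big).\tag{4.8}$$
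For small $\varepsilon$, the coefficient of $u_2$ in (4.8) is at least $(b-1)/2$. This is the observation of [DT].

By Lemma 4.2(a), (4.7) and the bound $\|u_2\|_2\lesssim\sqrt\varepsilon$, the right-hand side of (4.8) is $O(\varepsilon^{7/5}\Lambda)$ in $L^2$. Test (4.8) with $u_2$ times the square of a cut-off, on a slightly larger disc. The cut-off contributes an error $O(\varepsilon^3)$, and we obtain
$$\|u_2\|_2+\varepsilon\|\nabla u_2\|_2\lesssim\varepsilon^{7/5}\Lambda .\tag{4.9}$$

**Lemma 4.4.** *Let $\zeta\in C_c^\infty(\mathcal U)$. There are functions $r_\varepsilon\to0$ uniformly in $t$, and $\tilde r_\varepsilon\to0$ in $L^1(dt)$, such that*
$$\frac d{dt}\Big(\int\zeta w_\varepsilon+r_\varepsilon\Big)=\int\Big(\partial_t\zeta\,w_\varepsilon-\zeta\,\eta\varepsilon|\partial_tM|^2-\frac1\eta\nabla\zeta\cdot P^M_\varepsilon\Big)+\tilde r_\varepsilon .\tag{4.10}$$

*Proof.* The claim is linear in $\zeta$. By a partition of unity and polarisation, we may take $\zeta=\chi^2$, with $\chi$ supported in a cylinder. The equation for $M$ reads
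$$\eta\varepsilon\partial_tM=\varepsilon\Delta M-\varepsilon^{-1}e^{i\varphi}\nabla h(u)+b\varrho\,e^{i\varphi}\bar u .$$
The derivative of $h(e^{-i\varphi}M)$ with respect to $\varphi$ is $-2bu_1u_2$. Also
$$e^{i\varphi}\bar u\cdot\partial_tM=\tfrac12\partial_t\operatorname{Re}u^2-2u_1u_2\partial_t\varphi .$$
Hence $\frac d{dt}\int\zeta w_\varepsilon$ equals the integral in (4.10) plus
$$-\frac{2b}\varepsilon\int\chi^2\rho\,u_1u_2\,\partial_t\varphi+\frac{b\kappa_*}2\int\chi^2\partial_t\operatorname{Re}u^2+\frac b2\int\chi z\,\partial_t\operatorname{Re}u^2 .$$

Since $\|\partial_t\varphi\|_2\lesssim\sqrt L\Lambda$, the first term is $O(\varepsilon^{2/5}\sqrt L\Lambda^2)$ by (4.9).

The second integral is $\frac d{dt}\int\chi y+O(\sqrt\varepsilon)$, and $\int\chi y=O(\sqrt\varepsilon)$.

The third integral is $\int z\,\partial_ty+O(\varepsilon\Lambda)$. Let $K_\varepsilon=(2-\varepsilon^2\Delta)^{-1}$, a self-adjoint contraction on $L^2(\mathbb R^2)$. By Lemma 4.2(b),
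$$\int z\,\partial_ty=\frac b4\frac d{dt}\int yK_\varepsilon y+\int K_\varepsilon R\;\partial_ty .$$
Here $\int yK_\varepsilon y=O(\varepsilon)$. Since $\|\partial_ty\|_2\lesssim\varepsilon^{-1/2}\Lambda$, the last integral is $o(1)\Lambda^2$.

Finally, $\int\Lambda^2dt\le C$ by (4.1), and the lemma follows. ∎

The right-hand side of (4.10) is bounded in $L^1(dt)$. Apply Helly's theorem to a countable dense family of test functions. We obtain one subsequence along which $w_\varepsilon(t)\rightharpoonup\mu_t$ in $\Omega\setminus\{a_j(t)\}_j$ for every $t\in(0,T_*)$. We extend $\mu_t$ by zero to the defects. The next lemma completes the proof of (iii).

**Lemma 4.5.** *Let $t>0$, and take a subsequence good at $t$. Then $\mu_t=\sigma\theta_t\mathscr H^1\llcorner\Sigma_t$, with $\Sigma_t$ rectifiable and $\theta_t\in\mathbb N$. Moreover, in the whole of $\Omega$,*
$$w_\varepsilon(t)\rightharpoonup\mu_t,\qquad\varepsilon\nabla M\otimes\nabla M\rightharpoonup\nu\otimes\nu\,\mu_t .$$

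*Proof. Step 1: away from the defects.* Put $\lambda_\varepsilon^2=\lambda^2+b\kappa_*\varepsilon$. The equation for $u_1$ is
$$
\begin{aligned}
-\varepsilon\Delta u_1+\varepsilon^{-1}(u_1^2-\lambda_\varepsilon^2)u_1={}&b(\varrho-\kappa_*)u_1-\eta\varepsilon\operatorname{Re}(e^{-i\varphi}\partial_tM)-\varepsilon^{-1}u_2^2u_1\\
&-\varepsilon\big(2\nabla\varphi\cdot\nabla u_2+u_2\Delta\varphi+|\nabla\varphi|^2u_1\big).
\end{aligned}
$$
Now $\Lambda$ is bounded. The first two terms on the right are $O(\sqrt\varepsilon)$ in $L^2$, by Lemma 4.2(b) and the bound on $D_\varepsilon(t)$. By (4.9) and Ladyzhenskaya's inequality, $\|u_2\|_4^2\lesssim\varepsilon^{9/5}$, so the third term is $O(\varepsilon^{4/5})$. The last is $O(\varepsilon^{9/10})$, by Lemma 4.2(a), (4.7) and (4.9).

Thus (RS) applies to $u_1/\lambda_\varepsilon$, with parameter $\varepsilon/\lambda_\varepsilon$. By (4.9), both
$$w_\varepsilon-\tfrac\varepsilon2|\nabla u_1|^2-\tfrac1{4\varepsilon}(u_1^2-\lambda_\varepsilon^2)^2\qquad\text{and}\qquad\varepsilon(\nabla M\otimes\nabla M-\nabla u_1\otimes\nabla u_1)$$
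tend to zero in $L^1(B)$. Since $\sigma=\frac{2\sqrt2}3\lambda^3$, the claims hold away from the defects. It remains to show that a weak limit $\mu'$ of $w_\varepsilon(t)$ in $\Omega$ has no atom at $a_j$.

*Step 2: the potential does not concentrate.* Test (3.4) with $X=\chi(|x-a_j|/r)(x-a_j)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. On $B_r(a_j)$ we have $\nabla X=I$. By Lemma 3.1,
$$\operatorname{tr}T_\varepsilon=\frac{(1-|v_\varepsilon|^2)^2}{2\varepsilon^2}+\frac{2h(u)}\varepsilon+o_{L^1}(1).$$
On the annulus we use (4.3). As $T_a$ is divergence-free there, its contribution is
$$-\frac r2\int_{\partial B_r}\big(|\partial_\tau q_a|^2-|\partial_rq_a|^2\big)=-\pi+O(r).$$
The terms $P^q_\varepsilon$ and $P^M_\varepsilon$ contribute $O(r)$. Therefore
$$\limsup\int_{B_r}\Big(\frac{(1-|v_\varepsilon|^2)^2}{2\varepsilon^2}+\frac{2h(u)}\varepsilon\Big)\le\pi+C\mu'(\bar B_{2r}\setminus B_r)+Cr .$$

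Since $d_j\ne0$, the map $q_\varepsilon(t)$ has a zero $x_\varepsilon\to a_j$. Because $\varepsilon\|\eta_1\partial_tq\|_2\to0$, a subsequence of $q_\varepsilon(x_\varepsilon+\varepsilon\,\cdot)$ converges locally uniformly to an entire stationary solution that vanishes at the origin. By (G5), the first term on the left contributes at least $\pi$. Hence
$$\lim_{r\to0}\limsup_{\varepsilon\to0}\int_{B_r}\frac{h(u)}\varepsilon=0 .$$

*Step 3: the gradient does not concentrate.* Let $Z=(|M|^2-1)M-bq\bar M$, and test the equation for $M$ with $\chi^2Z$, where $\chi\in C_c^\infty(\Omega)$. The term $\varepsilon^{-1}\int\chi^2|Z|^2$ has a favourable sign. The terms containing $\partial_tM$, $\nabla\chi$ or $\nabla q$ are $O(\sqrt{\varepsilon L})$. So
$$\varepsilon\int\chi^2\sum_k\partial_kM\cdot D_MZ\,\partial_kM\le o(1).$$
The matrix $D_MZ$ is uniformly positive where $h(u)+(\rho-1)^2$ is small, because the wells of $h$ are non-degenerate. Elsewhere,
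$$\varepsilon|\nabla M|^2\lesssim\varepsilon^{-1}\lesssim\varepsilon^{-1}\big(h(u)+(\rho-1)^2\big).$$
Since $\varepsilon^{-1}\int(\rho-1)^2\lesssim\varepsilon L$, we obtain $\varepsilon\int\chi^2|\nabla M|^2\lesssim\varepsilon^{-1}\int\chi^2h(u)+o(1)$. Together with Step 2, this gives $\mu'(\{a_j\})=0$. ∎

### 4.5. Proof of Statements (iv)–(vi): the laws of motion

By Lemma 4.5 and (P), the following convergences hold on $\Omega\times(0,T)$:
$$w_\varepsilon\rightharpoonup\mu_t\,dt,\qquad\varepsilon\nabla M\otimes\nabla M\rightharpoonup\nu\otimes\nu\,\mu_t\,dt .$$
So $S_t=(I-\nu\otimes\nu)\mu_t$ for a.e. $t$.

Let $\zeta\ge0$ be bounded and continuous, and let $X\in C_c(\Omega\times(t_1,t_2);\mathbb R^2)$. Expanding $\eta\varepsilon\zeta|\partial_tM+X\cdot\nabla M|^2\ge0$ gives
$$\liminf\int_{t_1}^{t_2}\!\!\int\zeta\,\eta\varepsilon|\partial_tM|^2\ge\int_{t_1}^{t_2}\Big(-2\int\zeta X\cdot dp_t-\eta\int\zeta|X|^2d\mu_t\Big)dt .$$
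With $\zeta=1$, the Riesz theorem shows that $p_t=-\mathbf H_t\mu_t$ for some $\mathbf H\in L^2(\mu_t\,dt)$. Letting $X$ approximate $\mathbf H/\eta$, we find
$$\liminf\int_{t_1}^{t_2}\!\!\int\zeta\,\eta\varepsilon|\partial_tM|^2\ge\frac1\eta\int_{t_1}^{t_2}\!\!\int\zeta|\mathbf H_t|^2d\mu_t\,dt .\tag{4.11}$$

Now (4.6) is Statement (iv). Integrating (4.10) from $t_1$ to $t_2$ and using (4.11) gives (v). Statement (vi) follows from $E_\varepsilon(t)+\int_0^tD_\varepsilon=E_\varepsilon(0)$, together with (3.2), (4.5) and (4.11). A diagonal argument as $T\uparrow T_*$ completes the proof of Theorem 2.1. ∎

## 5. Slow motion and stable connections

In this section $\beta>0$ is arbitrary. The key fact is that, near a straight connection, the error in the wall force is bounded linearly by the excess energy.

**Lemma 5.1.** *Let $\mathcal K\subset\mathcal A_P$ be compact. There are constants $c_1,C>0$, depending on $\mathcal K$ and on an upper bound for $E_0$, and fields $X_{a,z}\in C^1_c(\Omega;\mathbb R^2)$ with the following properties. The fields are continuous in $a\in\mathcal K$ and linear in $z\in\mathbb R^{2N}$. They satisfy $X_{a,z}(a_j)=z_j$, and their symmetric gradients vanish near each $a_j$.*

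*Consider solutions as in Section 4.1, at times $t_\varepsilon\ge\varepsilon^{3/2}$ with $t_\varepsilon\to t<T_*$. Suppose that $a=a(t)\in\mathcal K$ and*
$$\limsup\big(\|q_\varepsilon-q_a\|_1+\|M_\varepsilon-M_a\|_1\big)\le c_1 .$$
*Put $\mathcal X_\varepsilon=E_\varepsilon(t_\varepsilon)-\mathbb W_P(a)$. Then:*

*(a) $\liminf\mathcal X_\varepsilon\ge0$, and $(q_\varepsilon,M_\varepsilon)\to(q_a,M_a)$ in $L^1$ if $\mathcal X_\varepsilon\to0$;*

*(b) $\big|\int\nabla X_{a,z}:S_\varepsilon-\sigma\nabla\ell_P(a)\cdot z\big|\le C|z|\mathcal X_\varepsilon+o(1)$.*

*Proof. Step 1: the fields.* For each segment, use coordinates in which it is $[0,\ell]\times\{0\}$. Put $O(s)=(-s,\ell+s)\times(-s,s)$. Choose $\delta>0$ so that the rectangles $O(3\delta)$ are disjoint and lie in $\Omega$, for all $a\in\mathcal K$.

On $O(2\delta)$, let $X_{a,z}$ be an infinitesimal rigid motion plus $(\nabla\ell\cdot z)f(x_1)e_1$. Here $f$ increases from $0$ to $1$ in the middle third of $[0,\ell]$. The rigid motion is chosen to match $z$ at both endpoints. Cut the field off inside $O(3\delta)$.

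*Step 2: the limit.* Pass to a subsequence along which $\vartheta_\varepsilon\rightharpoonup\vartheta$, $w_\varepsilon\rightharpoonup\mu$ and $\varepsilon\nabla M\otimes\nabla M\rightharpoonup G$. By (4.4), we may also assume that $\psi_\varepsilon\to\psi$ locally and that $e^{-i\vartheta_\varepsilon}M_\varepsilon\to M'$, with $(M')^2=\lambda^2q_a$. Let $\Sigma$ be the jump set of $M'$. Again by (4.4),
$$\mu\ge|\nabla\psi|=\sigma\mathscr H^1\llcorner\Sigma,\qquad\mu\ge\tfrac12G_{11}+|\partial_2\psi|,\tag{5.1}$$
and $\partial_1\psi=0$ on any open set where $G_{11}=0$. Put $R_0=\mu(\Omega)-\sigma\ell_P(a)$. By (3.2),
$$\liminf\mathcal X_\varepsilon\ge R_0+2\int|\nabla\vartheta|^2 .\tag{5.2}$$

The function $\vartheta$ lies in a bounded subset of $H^1_0(\Omega)$, on which $e^{2i\vartheta}=1$ implies $\vartheta=0$. By compactness, $\|\vartheta\|_1$ is small if $c_1$ is small. We choose $c_1$ so that $\|M'-M_a\|_1\le\lambda\delta^2$.

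Suppose that a vertical slice of $O(\delta)$ over $x_1\in(0,\ell)$ misses $\Sigma$. Then $M'=-M_a$ on one half of that slice. Hence $\Sigma$ has length at least $\ell_P-\delta/2$ inside the rectangles $O(\delta)$.

If $\Sigma$ has length at least $\delta$ outside them, then $R_0\ge\sigma\delta/2$. In this case (a) is clear. So is (b), since $\mu(\Omega)\lesssim R_0$.

*Step 3: the remaining case.* By slicing [AFP, §3.11], for each segment there is $s\in(\delta,2\delta)$ such that $M'$ is continuous on $\partial O(s)$. Almost every vertical slice of $O(s)$ over $(0,\ell)$ meets $\Sigma$. Otherwise $q_a$ would have a continuous square root on a loop that encloses exactly one defect.

Thus the push-forward of $|\partial_2\psi|\llcorner O(2\delta)$ by $x_1$ dominates $\sigma\,dx_1\llcorner(0,\ell)$. By (5.1), $R_0\ge0$, and each of the following quantities is at most $R_0$:

- the mass of $\mu$ outside the rectangles $O(2\delta)$;
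- $\frac12G_{11}(O(2\delta))$;
- the total variation of $(x_1)_\#(\mu\llcorner O(2\delta))-\sigma\,dx_1\llcorner(0,\ell)$.

The limit of $S_\varepsilon$ is the symmetric measure $S=\mu I-G$. Therefore
$$\int_{O(2\delta)}\nabla X_{a,z}:dS=(\nabla\ell\cdot z)\int_{O(2\delta)}f'(x_1)\,d(\mu-G_{11})=\sigma\nabla\ell\cdot z+O(|z|R_0).$$
The rest of $\Omega$ contributes $O(|z|R_0)$. With (5.2), this proves (b) and the first part of (a).

If $\mathcal X_\varepsilon\to0$, then $\vartheta=0$ and $R_0=0$. So $\Sigma$ lies in the parts of the rectangles over $[0,\ell]$, and $\partial_1\psi=0$ in each rectangle. Hence $\psi$ is constant on the upper half and on the lower half of each rectangle. Then $\Sigma$ lies in the segments, and $M'=\pm M_a$. The $L^1$ bound selects the plus sign. ∎

*Proof of Theorem 2.2.* Divide time by $L$, so that we are in the case $\eta_\varepsilon=1/L$ of Section 4. Take any subsequence, and extract from it as in Sections 4.1–4.3. By Helly's theorem, we may assume that $E_\varepsilon(t)\to E(t)$ for every $t<T_*$.

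Let $\mathcal K$ be a compact neighbourhood of $\bar a([0,T])$ in $\mathcal A_P$. Let $T'\le T$ satisfy $T'<T_*$ and $a([0,T'])\subset\mathcal K$. Let $\tau_\varepsilon$ be the first time at which
$$\|q_\varepsilon(t)-q_{a(t)}\|_1+\|M_\varepsilon(t)-M_{a(t)}\|_1=c_1 ,$$
or $T'$ if this does not happen earlier. By (4.2), $\tau_\varepsilon>\varepsilon^{3/2}$. We may assume that $\tau_\varepsilon\to\tau$.

Put $\mathcal X(t)=E(t)-\mathbb W_P(a(t))$. Lemma 5.1 and (4.6), in which $p=0$, give
$$\mathcal X\ge0,\qquad|\pi\dot a+\nabla\mathbb W_P(a)|\le C\mathcal X\qquad\text{a.e. on }(0,\tau).$$
By (4.5) and the assumption $E_0\le\mathbb W_P(a^0)$,
$$\mathcal X(t)\le-\int_0^t\big(\pi\dot a+\nabla\mathbb W_P(a)\big)\cdot\dot a\le C\int_0^t|\dot a|\,\mathcal X .$$
Gronwall's lemma gives $\mathcal X=0$ on $(0,\tau)$. Hence $a=\bar a$ on $[0,\tau]$.

Now let $t_\varepsilon\le\tau_\varepsilon$ and $t_\varepsilon\to t$. Since $E_\varepsilon$ is non-increasing and $\mathbb W_P(a)$ is continuous, $\limsup E_\varepsilon(t_\varepsilon)\le\mathbb W_P(a(t))$. By Lemma 5.1(a) and (4.2), the maps and the energies converge at the times $t_\varepsilon$.

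Taking $t_\varepsilon=\tau_\varepsilon$ shows that $\tau_\varepsilon=T'$ for small $\varepsilon$. So the conclusions hold uniformly on $[0,T']$. As $a=\bar a$ there, continuity and the alternative proved in Section 4.1 allow us to take $T'=T$. The limit does not depend on the subsequence, so the whole family converges. ∎

*Proof of Corollary 2.3.* We follow the scheme of [KS]. Fix an invariant region as in Section 3. Take it so large that its interior contains the values of the maps in Appendix B and of all critical points. The latter are uniformly bounded by the argument of [CMSW, Lemma 4.1].

Among maps with values in this region, minimise $\mathscr F_\varepsilon$ under the weakly closed constraint
$$\|Jq-\delta_{\bar a}\|_\flat+\|q-q_{\bar a}\|_1+\|M-M_{\bar a}\|_1\le c .$$
By Appendix B, the minimisers satisfy $\limsup E_\varepsilon\le\mathbb W_P(\bar a)$. If $c$ is small, (G1) shows that they satisfy (H) along subsequences, with $a^0$ close to $\bar a$.

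Use them as initial data, and apply Lemma 5.1(a) at $t_\varepsilon=\varepsilon^{3/2}$, together with (4.2). This gives $\mathbb W_P(a^0)\le\mathbb W_P(\bar a)$, so $a^0=\bar a$. It then gives convergence to $(q_{\bar a},M_{\bar a})$.

Hence the constraint is inactive for small $\varepsilon$. The flow starting from a minimiser stays admissible for a short time, so the minimiser is stationary. Its values then lie in the interior of the invariant region. It is therefore a local minimiser in $H^1\cap L^\infty$.

For the example, let $\Omega$ be the unit disc, $N=4$ and $d_j=1$. Take $n_{\rm bd}^2=z^4e^{i\omega}$. Then
$$\mathbb W(a)=-\pi\sum_{i\ne j}\log|a_i-a_j|-\pi\sum_{i,j}\log|1-a_i\bar a_j|+\sum_j\Phi(a_j)+\text{const},$$
where the bar in this formula is complex conjugation. The function $\Phi$ is a fixed non-zero multiple of the harmonic conjugate of the harmonic extension of $\omega$. So $\Phi$ can be any harmonic polynomial.

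Fix $0<\alpha<\pi/4$. Place the defects at $r(\pm\cos\alpha,\pm\sin\alpha)$, and pair them along the long sides of this rectangle. This connection is not minimal.

By polynomial interpolation, choose $\Phi$ with two properties. First, $\nabla\mathbb W_P$ vanishes at this configuration. Second, at each defect, $D^2\Phi$ cancels the trace-free part of the Hessian of $-\pi\log(1-|x|^2)$. The other terms have bounded Hessians as $r\to1$. Hence
$$D^2\mathbb W_P=2\pi(1-r^2)^{-2}I+O(1),$$
which is positive definite for $r$ close to $1$. ∎

## 6. Conclusions

For $\sqrt2\beta>1$, which includes the value $\beta=1$ simulated in [CMSW], the ferronematic flow converges to an integral Brakke flow whose boundary points obey an exact law of motion. In the energy class of [CMSW], this description is valid for all times.

Three questions remain open here. First, we have not continued the flow through the annihilation of opposite charges, nor treated the splitting of a defect of higher charge. Both processes release an energy of order $|\log\varepsilon|$. Second, for $\sqrt2\beta\le1$ we prove Statements (i) and (ii) and the balance law (4.6), but neither integrality nor Brakke's inequality. Third, we make no uniqueness claim for the limit in Theorem 2.1.

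## Appendix A. A Liouville theorem

**Lemma A.1.** *Let $U$ be the plane or a half-plane. Let $q$ be a bounded solution of $\partial_sq=\Delta q+(1-|q|^2)q$ on $U\times(-\infty,0]$, equal to a constant of modulus one on $\partial U$. If $\sup_s\int_Ug_1(q(s))<\infty$, then $q$ is a constant of modulus one.*

*Proof.* The derivatives of $q$ are bounded, and the energy identity gives $\iint|\partial_sq|^2<\infty$. So every limit of translates $q(x_k+\cdot,s_k+\cdot)$ with $s_k\to-\infty$ is a stationary solution of finite energy. It is defined on the plane, or on a half-plane with constant boundary value.

Apply Pohozaev's identity, centred on the boundary in the second case. It shows that the potential energy of this limit vanishes. The limit is then harmonic and of modulus one, hence constant. Consequently,
$$\delta:=\sup_{s\le s_0}\big(\|1-|q|\|_\infty+\|\nabla q\|_\infty\big)\to0\qquad\text{as }s_0\to-\infty .$$

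For $s\le s_0$, write $q=(1-y)e^{i\phi}$, with $y=0$ and $\phi$ constant on $\partial U$. Then
$$(\partial_s-\Delta+2)y=O(|\nabla\phi|^2+y^2),\qquad(\partial_s-\Delta)\phi=f:=-\frac{2\nabla y\cdot\nabla\phi}{1-y}.$$
Let $m=\sup_{s\le s_0}\|\nabla\phi\|_4$, so that $m\lesssim\sqrt\delta$. Duhamel's formula for the first equation gives $\sup_{s\le s_0}\|y\|_{H^1}\lesssim m^2$. Hence $\|f\|_1\lesssim m^2$ and $\|f\|_4\lesssim\delta m$.

Apply Duhamel's formula to the second equation, starting from time $s-\tau$. The free term has gradient $O(\tau^{-1/4})$ in $L^4$, because $\nabla\phi$ is bounded in $L^2$. Letting $\tau\to\infty$, we obtain
$$m\lesssim\int_0^1\tau^{-1/2}\delta m\,d\tau+\int_1^\infty\tau^{-5/4}m^2\,d\tau\lesssim\sqrt\delta\,m .$$
In the half-plane, the same heat kernel bounds hold by odd reflection. For $s_0$ sufficiently negative, we get $m=0$ and $y=0$. Forward uniqueness completes the proof. ∎

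## Appendix B. Well-prepared data

Let $a\in\mathcal A_P$ and $r=\varepsilon^{2/3}$. The standard construction in [BBH] gives maps $v_\varepsilon$ with $|v_\varepsilon|\le1$, equal to $q_a$ on $\Omega_r(a)$, such that $Jv_\varepsilon\to\delta_a$ and
$$\int_\Omega g_\varepsilon(v_\varepsilon)=N(\pi L+\gamma_*)+\mathbb W(a)+o(1).$$
Define $q_\varepsilon$ from $v_\varepsilon$ by the relation in Section 3.

Given $\delta>0$, choose a Lipschitz path $U:\mathbb R\to\mathbb C$ and $Y>0$ such that
$$|U|\le\lambda,\qquad U(y)=\pm\lambda\text{ for }\pm y\ge Y,\qquad\int_{\mathbb R}\Big(\tfrac12|U'|^2+h(U)\Big)\le\sigma+\delta .$$
Such a path is obtained by reparametrising an almost shortest path. Radial projection onto $\{|u|\le\lambda\}$ does not increase $h$.

In the strip $\{0<x_1<\ell,\ |x_2|<\varepsilon Y\}$ around each segment, replace $M_a$ by $nU(x_2/\varepsilon)$. Here $n$ is the continuous square root of $q_a$ that equals $M_a/\lambda$ for $x_2>0$. Then multiply by a cut-off that vanishes on the balls $B_r(a_j)$ and equals $1$ outside the balls $B_{2r}(a_j)$. This defines $M_\varepsilon\in H^1$.

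The balls contribute $O(r^2/\varepsilon+r+\varepsilon L)=o(1)$ to $\int w_\varepsilon$. The rest of $\Omega$ contributes at most $(\sigma+\delta)\ell_P(a)+o(1)$. Lemma 3.1 and a diagonal argument give bounded data that converge to $(q_a,M_a)$ and satisfy $\limsup E_\varepsilon\le\mathbb W_P(a)$.
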